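\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\h}{H}
\newcommand{\bd}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\Sd}{\mathcal{S}^\dagger}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The complex of hypersurfaces is contractible]{The complex of hypersurfaces in a homology class is contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact oriented smooth $n$-manifold and let $\phi\in\h_{n-1}(M,\bd M)$. Herrmann and Quintanilha organised the hypersurfaces representing~$\phi$ into a simplicial complex $\Sd(M,\phi)$, and showed by cutting and pasting that it is connected and simply connected. We give short proofs of both theorems, using no surgery and no induction on intersections, and obtain the stronger conclusion that $\Sd(M,\phi)$ is contractible. The method is to interpolate linearly between maps to the circle and to take level sets at well-separated values.

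We also sharpen their distance bound and answer their question about isotopic hypersurfaces. It follows that the complex of isotopy classes is simply connected in every dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Relating hypersurfaces by disjointness}

Throughout, $M$ is a compact oriented smooth $n$-manifold, which may be disconnected and may have boundary, and $\phi\in\h_{n-1}(M,\bd M)$ is any integral class. A \textbf{hypersurface} is a compact oriented smooth submanifold $S\subset M$ of codimension~$1$ that is transverse to $\bd M$ and satisfies $S\cap\bd M=\bd S$. It may be disconnected or empty. It \textbf{represents}~$\phi$ if the inclusion sends its fundamental class to~$\phi$.

The hypersurfaces representing $\phi$ are the vertices of a simplicial complex $\Sd(M,\phi)$, in which finitely many vertices span a simplex when they are pairwise disjoint. Isotopic hypersurfaces are not identified. Herrmann and Quintanilha introduced this complex, and the first of their two main theorems says that it is connected \cite[Theorem~1.1]{HQ20}:

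\begin{thm}[Chains of disjoint hypersurfaces]\label{thm:A}
Any two hypersurfaces $S,S'$ representing~$\phi$ are the ends of a sequence $S=S_0,S_1,\dots,S_m=S'$ of hypersurfaces representing~$\phi$ in which consecutive terms are disjoint.
\end{thm}

The second says that it is simply connected \cite[Theorem~1.2]{HQ20}. We obtain this as part of the following statement, which to our knowledge is new.

\begin{thm}[Contractibility of $\Sd(M,\phi)$]\label{thm:B}
The complex $\Sd(M,\phi)$ is contractible. In particular, it is simply connected.
\end{thm}

These results appear in the text as Theorems \ref{thm.conn} and~\ref{thm.contr}. The first proof takes a paragraph and the second about a page.

\subsection{Taking well-separated levels}

The proofs in \cite{HQ20} put families of hypersurfaces in general position, resolve their double and triple intersections, and split the resulting representatives of $2\phi$ and $3\phi$ into representatives of~$\phi$. Counting components of intersections then drives one induction for connectedness and two more for simple connectedness. The recent account of Theorem~\ref{thm:A} by Friedl, Hirsch, McDonald, Quintanilha and Zach also proceeds by surgery \cite[Theorem~3.4]{FHMQZ26}.

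We replace these constructions by one observation: \emph{if two maps $M\to\Circ$ are everywhere less than $\eps$ apart, then level sets taken at values more than $\eps$ apart are disjoint.} To join $S$ to $S'$, we move in small steps from a map defining $S$ to a map defining $S'$, and take levels alternately near two antipodal points. To contract a subcomplex with $d+1$ vertices, we do the same over a finely subdivided $d$-simplex, using $d+1$ equally spaced points. We never need to examine how two hypersurfaces meet.

\subsection{Related complexes}

The closest earlier argument is Hatcher's second proof that the cyclic cycle complex of a surface is contractible \cite{Hat08}; that complex is a relative of one due to Bestvina, Bux and Margalit \cite{BBM10}. Hatcher converts a sphere of weighted multicurves into a family of circle-valued maps, extends the family over a ball, returns to multicurves by taking regular levels, and finishes with a linear homotopy. We follow this overall plan.

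Two further points are needed for $\Sd(M,\phi)$. First, Hatcher's levels move with the parameter. This is harmless for isotopy classes, but here we must choose finitely many fixed levels of \emph{different} maps and keep them disjoint. The observation above does this, together with the standard labelling of a barycentric subdivision by dimension. Second, the vertices of one of his simplices are cyclically cobordant, and so are levels of a single map. Disjoint homologous hypersurfaces need not be so arranged (see \cite[Figure~1]{FHMQZ26}). For us it will suffice that the interpolating maps take only finitely many values on them.

In dimension~$3$, chains of disjoint Seifert surfaces go back to Scharlemann and Thompson \cite{ST88} and to Kakimizu \cite{Ka92}, and Przytycki and Schultens proved that the Kakimizu complex is contractible \cite{PS12}. Among complexes whose vertices are actual submanifolds, the fine curve and arc complexes of surfaces had their homotopy types determined by Dickmann, Himes, Nolte and Shapiro \cite{DHNS26}. None of these results is used below.

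\subsection{Further results}

The surgery proof of Theorem~\ref{thm:A} also controls the position and the number of the intermediate hypersurfaces. Neither is lost: Proposition~\ref{prop.position} recovers the former and Proposition~\ref{prop.distance} sharpens the latter.

We also answer \cite[Question~6.10]{HQ20} affirmatively. This has the following consequence for the complex $\Si(M,\phi)$ of proper isotopy classes, which was obtained there for $n=2$.

\begin{thm}[Simple connectedness up to isotopy]\label{thm:C}
The complex $\Si(M,\phi)$ is simply connected in every dimension.
\end{thm}

We do not treat the separate result of \cite{HQ20} on Thurston norm-realising surfaces in $3$-manifolds.

\subsection{Plan of the article}

Section~\ref{sec.maps} recalls the textbook facts that we need. Sections \ref{sec.conn} and~\ref{sec.contr} prove Theorems \ref{thm:A} and~\ref{thm:B}, independently of each other. The remaining two sections are supplements: Section~\ref{sec.control} concerns the position and length of paths, and Section~\ref{sec.isotopy} proves Theorem~\ref{thm:C}.

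\section{A note on maps to the circle}\label{sec.maps}

We write $\Circ=\RR/\ZZ$ additively, and denote by $\|a\|$ the distance from $a\in\Circ$ to~$0$. A real number is reduced modulo $\ZZ$ whenever it is added to a point of~$\Circ$.

Poincar\'e--Lefschetz duality and the fact that $\Circ$ is a $K(\ZZ,1)$ give bijections
\[\h_{n-1}(M,\bd M)\cong\h^1(M)\cong[M,\Circ]\]
\cite[Theorems 3.43 and 4.57]{Hat02}. A \textbf{classifying map} is a smooth map $M\to\Circ$ in the homotopy class corresponding to~$\phi$.

By a \textbf{regular value} of a smooth map $f\colon M\to\Circ$ we mean a point $c$ that is regular for both $f$ and $f|_{\bd M}$. Regular values are dense by Sard's theorem, and each \textbf{regular level} $f^{-1}(c)$ is a hypersurface, co-oriented by~$df$ \cite[\S2]{Mi65}. Its homology class is the one corresponding to~$f$ under the bijections above \cite[Section~VI.11]{Br93}. Thus \emph{a regular level of $f$ represents $\phi$ if and only if $f$ is a classifying map}. In particular, $\Sd(M,\phi)$ is non-empty.

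\begin{lem}[Classifying maps]\label{lem.maps}\leavevmode
\begin{enumerate}
\item[(a)] If $f$ is a classifying map, then the classifying maps are exactly the maps $f+h$ with $h\colon M\to\RR$ smooth.
\item[(b)] If $S$ represents $\phi$ and $U$ is a neighbourhood of $S$, then some classifying map $f$ has $S$ as its regular level $f^{-1}(0)$ and equals $\frac12$ outside~$U$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two maps to $\Circ$ are homotopic exactly when their difference is null-homotopic, that is, when it lifts to~$\RR$. A lift of a smooth map is smooth.

(b) This is the Pontryagin--Thom construction. As $S$ and $M$ are oriented, $S$ has a tubular neighbourhood $S\times[-1,1]\subset U$ that respects its co-orientation and meets $\bd M$ in $\bd S\times[-1,1]$ \cite[Theorem~2.3.8]{Wa16}. Take a smooth non-decreasing function $\beta\colon[-1,1]\to[-\frac12,\frac12]$ with $\beta(t)=t$ near~$0$ and $\beta(t)=\pm\frac12$ near~$\pm1$. Put $f(p,t):=\beta(t)$ modulo~$\ZZ$ on the tubular neighbourhood, and $f:=\frac12$ elsewhere. Then $S=f^{-1}(0)$ is a regular level, so $f$ is a classifying map.
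\end{proof}

\section{The complex $\Sd(M,\phi)$ is connected}\label{sec.conn}

\begin{thm}[Connectedness of $\Sd(M,\phi)$]\label{thm.conn}
Any two vertices $S,S'$ of $\Sd(M,\phi)$ are the ends of a sequence of vertices $S_0,\dots,S_m$ with $S_k\cap S_{k+1}=\emptyset$ for $0\le k<m$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem.maps}, $S$ and $S'$ are the regular levels at $0$ of classifying maps $f$ and $f+h$, with $h\colon M\to\RR$ smooth. Fix an even integer $m>4\max|h|$, and consider the classifying maps
\[F_k:=f+\tfrac km\,h,\qquad k=0,\dots,m.\]
Choose a regular value $c_k$ of $F_k$ with $\|c_k-\frac k2\|<\frac18$, taking $c_0=c_m=0$. The hypersurfaces $S_k:=F_k^{-1}(c_k)$ represent $\phi$, and $S_0=S$, $S_m=S'$. A point $p\in S_k\cap S_{k+1}$ would give
\[\tfrac14<\|c_{k+1}-c_k\|=\|F_{k+1}(p)-F_k(p)\|\le\tfrac1m|h(p)|<\tfrac14,\]
so consecutive hypersurfaces are disjoint.
\end{proof}

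\section{The complex $\Sd(M,\phi)$ is contractible}\label{sec.contr}

We now replace the interval of maps by a simplex of maps. Simplicial complexes are identified with their geometric realisations, and simplices are closed.

\begin{thm}[Contractibility of $\Sd(M,\phi)$]\label{thm.contr}
The complex $\Sd(M,\phi)$ is contractible.
\end{thm}

All of the work is in the following statement.

\begin{prop}[Contracting finite subcomplexes]\label{prop.finite}
The inclusion of any non-empty finite subcomplex $P$ into $\Sd(M,\phi)$ is null-homotopic.
\end{prop}

\begin{proof}
Let $S_0,\dots,S_d$ be the vertices of $P$. Regard $P$ as a subcomplex of the standard $d$-simplex~$\Delta$, with the barycentric coordinate $x_i$ corresponding to~$S_i$. We construct a map $g\colon\Delta\to\Sd(M,\phi)$ whose restriction to $P$ is homotopic to the inclusion. Since $\Delta$ is contractible, this proves the proposition.

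\smallskip
\emph{Step 1: Interpolating.}
For each $i$, apply Lemma~\ref{lem.maps}(b) to $S_i$, taking for $U$ the complement of the union of those $S_j$ that are disjoint from~$S_i$. The resulting classifying map $f_i$ is constant on $S_i$ and on every $S_j$ disjoint from~$S_i$. By Lemma~\ref{lem.maps}(a) we can write $f_i=f_0+h_i$ with $h_i\colon M\to\RR$ smooth, and each $x\in\Delta$ gives a classifying map
\[F_x:=f_0+\sum_{i=0}^d x_ih_i.\]
These maps have the following property:
\begin{equation}\label{eq.finite}
\text{if $x$ lies in a simplex $\sigma$ of $P$ and $S_j$ is a vertex of $\sigma$, then $F_x(S_j)$ is finite.}
\end{equation}
To see this, write $F_x=f_j+\sum_i x_i(h_i-h_j)$. If $x_i\ne0$, then $S_i$ is a vertex of $\sigma$, so $f_i-f_j$ is constant on~$S_j$, and its lift $h_i-h_j$ is locally constant on~$S_j$. Hence the restriction of $F_x$ to the compact set $S_j$ is locally constant, which proves~\eqref{eq.finite}.

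\smallskip
\emph{Step 2: Choosing levels.}
Put $\eps:=\frac1{3(d+1)}$. The $h_i$ are bounded, so subdividing $\Delta$ barycentrically enough times (at least once) yields a triangulation $Q$ such that
\begin{equation}\label{eq.close}
\|F_x(p)-F_y(p)\|<\eps\quad\text{for all adjacent vertices $x,y$ of $Q$ and all $p\in M$.}
\end{equation}
Each vertex $x$ of $Q$ is the barycentre of a simplex of the preceding triangulation; let $\ell(x)\in\{0,\dots,d\}$ be the dimension of that simplex. Adjacent vertices have different labels~$\ell$, since one of the two simplices is a proper face of the other.

For each vertex $x$ of $Q$, use the density of regular values to choose a regular value $c_x$ of $F_x$ that satisfies
\[\Bigl\|c_x-\frac{\ell(x)}{d+1}\Bigr\|<\eps\]
and avoids those of the sets $F_x(S_0),\dots,F_x(S_d)$ that are finite. Then $T_x:=F_x^{-1}(c_x)$ represents~$\phi$. If $x$ and $y$ are adjacent, then $\|c_x-c_y\|>\frac1{d+1}-2\eps=\eps$, so $T_x$ and $T_y$ are disjoint by~\eqref{eq.close}. Therefore $x\mapsto T_x$ defines a simplicial map $g\colon Q\to\Sd(M,\phi)$.

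\smallskip
\emph{Step 3: Comparing with the inclusion.}
Every point $z\in P$ lies in a simplex $\tau$ of $Q$ that is contained in a simplex $\sigma$ of~$P$. For all vertices $x$ of $\tau$ and $S_j$ of~$\sigma$, property~\eqref{eq.finite} and the choice of $c_x$ give $T_x\cap S_j=\emptyset$. So $\sigma$ and $g(\tau)$ together span a simplex of $\Sd(M,\phi)$, and this simplex contains both $z$ and~$g(z)$. The formula
\[(z,t)\mapsto(1-t)\,z+t\,g(z),\]
read in the barycentric coordinates of the finite subcomplex spanned by all the $S_j$ and~$T_x$, is thus a homotopy from the inclusion of $P$ to~$g|_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.contr}]
A map from a sphere of any dimension $k\ge0$ into $\Sd(M,\phi)$ has its image in a finite subcomplex, so it is null-homotopic by Proposition~\ref{prop.finite}. The cases $k=0,1$ say that the non-empty complex $\Sd(M,\phi)$ is connected and simply connected. As all its homotopy groups vanish, it is contractible by Whitehead's theorem \cite[Theorem~4.5]{Hat02}.
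\end{proof}

Neither theorem depends on our admitting the empty hypersurface, which can occur only when $\phi=0$. In that case any finite subcomplex is also coned off by the boundary of a small ball disjoint from its vertices.

\section{Position and length of paths}\label{sec.control}

We first show that the construction in Section~\ref{sec.conn} has the two features recorded after \cite[Theorem~1.1]{HQ20}.

\begin{prop}[Position of the intermediate hypersurfaces]\label{prop.position}
In Theorem~\ref{thm.conn}, the $S_k$ can be taken inside any given neighbourhood $U$ of $S\cup S'$. If $\bd S\cap\bd S'=\emptyset$, one can also arrange that every component of every $\bd S_k$ is isotopic in $\bd M$ to a component of $\bd S$ or of~$\bd S'$.
\end{prop}

\begin{proof}
Construct $f$ and $f+h$ as in Lemma~\ref{lem.maps}(b), from tubular neighbourhoods $N,N'\subset U$ of $S,S'$. Outside $N\cup N'$ both maps equal $\frac12$, so there the bounded function $h$ is integer-valued and each $F_k$ takes finitely many values. Choosing $c_1,\dots,c_{m-1}$ to avoid these values puts every $S_k$ in $N\cup N'$.

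If the boundaries are disjoint, take $N$ and $N'$ so thin that they do not meet in~$\bd M$. Let $C$ be a component of $\bd S$. On $C\times[-1,1]\subset N\cap\bd M$ we have $f=\beta(t)$ and $f+h=\frac12$, so $h+\beta(t)$ is constant and $F_k$ depends only on~$t$. Hence $\bd S_k$ meets this set in slices $C\times\{t\}$. The same reasoning applies to the components of~$\bd S'$.
\end{proof}

For transverse $S,S'$ whose intersection has fewer than $2^k$ components, Herrmann and Quintanilha find a path of length at most $2^k$ \cite[Proposition~3.4]{HQ20}. The next bound implies theirs and needs no transversality. To prove it we truncate $h$ instead of scaling it. This expresses in formulas the idea of cutting and pasting by height, used by Kakimizu \cite{Ka92} and, for curves, by Irmer \cite{Ir12}, whose overlap function corresponds to~$h$.

\begin{prop}[Distance bound]\label{prop.distance}
If $S,S'$ represent $\phi$ and $S\cap S'$ has $r<\infty$ components, then $S$ and $S'$ are joined in $\Sd(M,\phi)$ by a path of at most $r+1$ edges.
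\end{prop}

\begin{proof}
Take $f$ and $h$ as in the proof of Theorem~\ref{thm.conn}. On $S\cap S'$ the function $h$ is integer-valued, hence constant on components. List its values there as $k_1<\dots<k_{m-1}$, so that $1\le m\le r+1$, and choose integers $k_0<\min h-1$ and $k_m>\max h+1$. For $0<\eps<\frac1{2m}$, define continuous functions
\[u_i:=\min\{h-(m-i)\eps,\ k_i-i\eps\},\qquad i=0,\dots,m.\]
Then $f+u_0=f$ and $f+u_m=f+h$.

We claim that $f+u_i$ and $f+u_{i+1}$ have no common zero if $\eps$ is small. Put $w:=h-k_i-(m-2i-1)\eps$ and $D:=k_{i+1}-k_i$. Then
\[u_{i+1}-u_i=\min\{w,D-\eps\}-\min\{w-\eps,0\},\]
which is the point of $[\eps,D-\eps]$ nearest to~$w$. At a common zero $p$ this difference is an integer, so $w(p)\in\{1,\dots,D-1\}$. It follows that $u_i(p)=k_i-i\eps$, and so
\[f(p)=i\eps,\qquad h(p)=k+(m-2i-1)\eps\]
for an integer $k$ with $k_i<k<k_{i+1}$. But none of these finitely many points $(0,k)$ lies in the compact image of $(f,h)\colon M\to\Circ\times\RR$, since a preimage would be a point of $S\cap S'$ with $h=k$. For small $\eps$ the image also misses the nearby points displayed above, proving the claim.

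As $M$ is compact, having no common zero persists under uniformly small perturbations. For $0<i<m$, approximate $u_i$ by a smooth function and add a small constant to make $0$ a regular value of $f+u_i$. The zero levels of the classifying maps $f+u_0,\dots,f+u_m$ then form the required path.
\end{proof}

\section{Passing to isotopy classes}\label{sec.isotopy}

Let $\Si(M,\phi)$ be the complex whose vertices are the proper isotopy classes of hypersurfaces representing~$\phi$, with finitely many classes spanning a simplex when they have pairwise disjoint representatives. Taking isotopy classes gives a simplicial map $\pi\colon\Sd(M,\phi)\to\Si(M,\phi)$, under which every simplex has a lift.

\begin{cor}[Simple connectedness of $\Si(M,\phi)$]\label{cor.isotopy}
The complex $\Si(M,\phi)$ is simply connected, whatever the dimension of~$M$.
\end{cor}

Herrmann and Quintanilha reduce this to the following statement, which they prove for surfaces using the bigon criterion and ask about in general \cite[Question~6.10]{HQ20}. A routine compactness argument settles it.

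\begin{lem}[Chains of isotopic hypersurfaces]\label{lem.isotopy}
Any two properly isotopic hypersurfaces are the ends of a finite sequence of hypersurfaces in their proper isotopy class in which consecutive terms are disjoint.
\end{lem}

\begin{proof}
Let $(S_t)_{t\in[0,1]}$ be a proper isotopy between them. For each $t$, let $R_t$ be a parallel copy of $S_t$ disjoint from~$S_t$. By compactness, $R_t$ is disjoint from $S_s$ for all $s$ in an open neighbourhood $I_t$ of $t$ in $[0,1]$. The Lebesgue number lemma gives a partition $0=s_0<\dots<s_m=1$ with each $[s_{i-1},s_i]$ contained in some~$I_{t_i}$. The sequence $S_{s_0},R_{t_1},S_{s_1},\dots,R_{t_m},S_{s_m}$ is as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.isotopy}]
We use the lifting argument of \cite[Section~6]{HQ20}. Since $\pi$ is surjective, $\Si(M,\phi)$ is connected. Given an edge loop in $\Si(M,\phi)$, lift each of its edges, and use Lemma~\ref{lem.isotopy} to join the end of each lift to the start of the next (cyclically) by a path on which $\pi$ is constant. The resulting loop in $\Sd(M,\phi)$ is null-homotopic by Theorem~\ref{thm.contr}. Its image under $\pi$ is the given loop with constant paths inserted, so the given loop is null-homotopic too.
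\end{proof}

\end{document}
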